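# Product separability in extensions of relatively hyperbolic groups by polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a locally relatively quasiconvex group with virtually polycyclic peripheral subgroups, and let $G$ be an extension of $Q$ with virtually polycyclic kernel. We prove that $G$ is product separable if and only if it is subgroup separable and all its polycyclic subgroups are virtually abelian. This extends a theorem of Mineh on central extensions of hyperbolic groups. We then determine exactly which such extensions of limit groups and of Kleinian groups are product separable. In particular, for a finitely generated Kleinian group $Q$, the group $Q\times\mathbb Z$ is product separable if and only if $Q$ is not a lattice. So product separability is not preserved by direct product with $\mathbb Z$, even for hyperbolic groups.

## 1. Introduction

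A subset of a group is *separable* if it is closed in the profinite topology. A group has property $\mathrm{RZ}_n$ if every product $H_1\cdots H_n$ of finitely generated subgroups is separable. It is *subgroup separable* if it has $\mathrm{RZ}_1$, and *product separable* if it has $\mathrm{RZ}_n$ for all $n$.

A relatively hyperbolic group is *locally relatively quasiconvex* if all its finitely generated subgroups are relatively quasiconvex. It is *QCERF* if all its finitely generated relatively quasiconvex subgroups are separable. An *extension of $Q$ by $N$* is a group $G$ with an exact sequence $1\to N\to G\to Q\to 1$.

### Previous results

Free groups are product separable (Ribes–Zalesskii [RZ]), and so are their direct products with $\mathbb Z$ (You [Y]). The property is preserved by free products (Coulbois [C]). Polycyclic groups have $\mathrm{RZ}_2$, but the integral Heisenberg group does not have $\mathrm{RZ}_3$ (Lennox–Wilson [LW]).

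Minasyan [Mi] proved that products of quasiconvex subgroups of QCERF hyperbolic groups are separable. Shepherd [S] proved an analogue for convex-cocompact subgroups of virtually special groups. Minasyan and Mineh [MM] treated relatively hyperbolic groups. They deduced product separability for limit groups, finitely generated Kleinian groups, and balanced graphs of free groups with cyclic edge groups.

The best previous result for extensions that we know of is the following.

**Theorem (Mineh [M]).** *Let $G$ be a finitely generated central extension of a subgroup separable, locally quasiconvex hyperbolic group. If $G$ is subgroup separable, then it is product separable.*

Its proof uses a "bottleneck" property of the quotient, which fails as soon as the quotient contains $\mathbb Z^2$ [M, §4]. Thus it does not cover $L\times\mathbb Z$ for a general limit group $L$.

### New results

We allow relatively hyperbolic quotients and non-central kernels, and we obtain a necessary and sufficient condition.

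**Theorem A.** *Let $Q$ be finitely generated, hyperbolic relative to finitely many virtually polycyclic subgroups, and locally relatively quasiconvex. Let $G$ be an extension of $Q$ by a virtually polycyclic group. The following are equivalent.*

1. *$G$ is product separable.*
2. *$G$ has $\mathrm{RZ}_4$.*
3. *$G$ is subgroup separable, and every polycyclic subgroup of $G$ is virtually abelian.*

In Mineh's setting the kernel is finitely generated. Every polycyclic subgroup is then a central extension of a virtually cyclic group, so it is virtually abelian. Hence Mineh's theorem is a special case of (3)$\Rightarrow$(1).

Local quasiconvexity is not needed if one restricts the factors.

**Theorem B.** *Let $Q$ be a finitely generated QCERF relatively hyperbolic group, and let $G$ be a central extension of $Q$ by a finitely generated group $Z$. Suppose that $G/Z'$ is residually finite for every finite index subgroup $Z'\le Z$, and that the preimages of the peripheral subgroups are virtually abelian. If $H_1,\dots,H_n\le G$ are finitely generated and have relatively quasiconvex images in $Q$, then $H_1\cdots H_n$ is separable.*

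The next two theorems treat the three families of [MM], with no separability hypothesis. A group is *balanced* if, for $g$ of infinite order, $g^m$ is conjugate to $g^n$ only when $m=\pm n$.

**Theorem C.** *Let $Q$ be one of the following:*

- *a limit group;*
- *a finitely generated Kleinian group of infinite covolume;*
- *a balanced fundamental group of a finite graph of finitely generated free groups with infinite cyclic edge groups.*

*An extension $G$ of $Q$ by a virtually polycyclic group is product separable if and only if all its polycyclic subgroups are virtually abelian. If the extension is central, this holds if and only if $G$ contains no integral Heisenberg group. In particular, $Q\times\mathbb Z^r$ is product separable for all $r$.*

**Theorem D.**

1. *Let $G$ be an extension of a lattice in $\mathrm{PSL}_2(\mathbb C)$ by a virtually polycyclic group $N$. If $N$ is infinite, then $G$ does not have $\mathrm{RZ}_4$. Consequently $G$ is product separable if and only if $N$ is finite.*
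2. *There is a closed hyperbolic 3-manifold $M$ such that $\pi_1M\times\mathbb Z$ does not have $\mathrm{RZ}_3$.*

In (2), $\pi_1M$ is hyperbolic and product separable [MM], and $\pi_1M\times\mathbb Z$ has $\mathrm{RZ}_2$ by [M]. So local quasiconvexity cannot be replaced by product separability of $Q$, either in Mineh's theorem or in Theorem A. Mineh also proved that $\mathrm{RZ}_2$ passes to subgroup separable central extensions with finitely generated kernel. Part (2) shows that the analogue for $\mathrm{RZ}_3$ is false.

### Method

The positive results come from Theorem 3.1, which says that the relevant products meet the central kernel in a finite union of cosets. Its proof shortens the corners of geodesic polygons, as in [Mi, M], and cuts polygons along short diagonals, as in Lohrey's work on the knapsack problem [Lo]. The approximation by finite central extensions in §4 follows [M]. The negative results come from equations that are soluble modulo every integer but not in $\mathbb Z$, in the spirit of [LW].

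## 2. Preliminaries

### Product sets

A *product set* in $G$ is a set $g_0H_1g_1\cdots H_ng_n$, where $n\ge0$, $g_i\in G$, and the $H_i$ are finitely generated subgroups. It is a translate of a product of conjugates of the $H_i$.

Let $Z$ be a finitely generated central subgroup of $G$. Call a subset of $Z$ *flat* if it is a finite, possibly empty, union of cosets of subgroups of $Z$. Finite unions and products of flat sets are flat, and flat sets are separable in $Z$. Call the pair $(G,Z)$ *tame* if $Y\cap Z$ is flat for every product set $Y$ in $G$.

**Lemma 2.1.**

(a) *If $U\lhd G$ has finite index, then $g_0H_1g_1\cdots H_ng_n$ is a finite union of sets $gK_1\cdots K_n$, where each $K_i\le U$ is a conjugate of $H_i\cap U$.*

(b) *Property $\mathrm{RZ}_n$ passes to subgroups, to finite index overgroups, and to quotients by finitely generated normal subgroups.*

(c) *If $Z\le G_0\le G$, the index $[G:G_0]$ is finite, and $(G_0,Z)$ is tame, then $(G,Z)$ is tame. In particular, $(G,Z)$ is tame if $G$ is virtually abelian.*

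*Proof.* (a) Write each $H_i$ as a finite union of cosets of $H_i\cap U$, and move all constants to the left.

(b) The statement for subgroups is clear, and that for overgroups follows from (a). For quotients, the preimage $Y$ of a product of $n$ finitely generated subgroups is again such a product. If $g\notin Y$, then $g\notin YU$ for some finite index $U\lhd G$. Since $YU$ is a union of cosets of the kernel, the image of $g$ lies outside the image of $YU$.

(c) Apply (a) to the normal core $U$ of $G_0$, which contains $Z$. A set $gK_1\cdots K_n$ meets $Z$ only if $g\in U$, and then it is a product set in $G_0$. If $G$ is virtually abelian, we can choose $G_0$ abelian, and its product sets are cosets. ∎

### Relatively hyperbolic groups

Let $Q$ have a finite symmetric generating set $X$ and be hyperbolic relative to $P_1,\dots,P_k$. Adding the trivial subgroup if necessary, we assume $k\ge1$. Let $\Gamma$ be the Cayley graph of $Q$ for the alphabet $X\sqcup\bigsqcup_\lambda(P_\lambda\setminus\{1\})$. Write $d$ for its metric and $d_X$ for the word metric of $X$, so that $d\le d_X$.

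Two edges of $\Gamma$ are *connected* if they are labelled by letters of the same $P_\lambda$ and their endpoints lie in the same left coset of $P_\lambda$. A subgroup $H$ is *relatively quasiconvex* if there is $\sigma$ such that every vertex of every geodesic of $\Gamma$ with endpoints in $H$ is within $d_X$-distance $\sigma$ of $H$. This property is independent of $X$, and passes to conjugates and finite index subgroups.

We use the following known facts.

**(R1)** [O, Theorem 3.26] There is $\nu$ such that, in any geodesic triangle in $\Gamma$, each vertex on one side is within $d_X$-distance $\nu$ of a vertex on another side. By cutting into triangles, the same holds for geodesic $m$-gons with constant $m\nu$.

**(R2)** [O, Lemma 2.27] There is $C$ with the following property. If an edge labelled by a peripheral letter lies in a cycle of length at most $\ell$ and is connected to no other edge of that cycle, then its label has $X$-length at most $C\ell$.

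**(R3)** [H, Theorem 9.1], [O, Proposition 2.29] If $H$ is finitely generated and relatively quasiconvex, then every $H\cap qP_\lambda q^{-1}$ is finitely generated.

**(R4)** [H, §9] A finite index subgroup $Q_0\le Q$ is hyperbolic relative to finitely many subgroups of the form $Q_0\cap qP_\lambda q^{-1}$. A subgroup of $Q_0$ is relatively quasiconvex in $Q_0$ if and only if it is so in $Q$.

**(R5)** [MM, Theorem 1.8] If $Q$ is QCERF and all $P_\lambda$ are product separable, then any product of finitely many finitely generated relatively quasiconvex subgroups is separable in $Q$.

## 3. How a product meets the centre

In §§3–4, $Q$ is as above and $G$ is a central extension of $Q$ by a finitely generated group $Z$. Bars denote images in $Q$, and $\tilde P_\lambda$ is the preimage of $P_\lambda$ in $G$. A subgroup $H\le G$ is *admissible* if it is finitely generated and $\bar H$ is relatively quasiconvex.

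**Theorem 3.1.** *Suppose that every pair $(\tilde P_\lambda,Z)$ is tame. If $H_1,\dots,H_n$ are admissible and $g_0,\dots,g_n\in G$, then $g_0H_1g_1\cdots H_ng_n\cap Z$ is flat.*

We assume tameness of the pairs $(\tilde P_\lambda,Z)$ throughout this section. A *peripheral word* is a set
$$W=f_0Y_1f_1\cdots Y_mf_m,$$
where $f_j\in G$ and each $Y_j$ is a product set in some $\tilde P_{\lambda_j}$. A product of peripheral words is a peripheral word.

**Lemma 3.2.** *If $W$ is a peripheral word, then $W\cap Z$ is flat.*

*Proof.* We induct on $m$, the case $m=0$ being trivial. Suppose that $\lambda_j=\lambda_{j+1}$ and $f_j\in\tilde P_{\lambda_j}$ for some $1\le j<m$. Then $Y_jf_jY_{j+1}$ is a product set in $\tilde P_{\lambda_j}$, and induction applies. So assume there is no such $j$.

We claim that there is a finite set $F\subseteq Q$ with the following property: if $y_j\in Y_j$ and $f_0y_1f_1\cdots y_mf_m\in Z$, then some $\bar y_j$ lies in $F$.

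Put $\ell=m+\sum_j d_X(1,\bar f_j)$, and let $F$ be the $d_X$-ball of radius $C\ell$ about $1$. We may suppose that all $\bar y_j\neq1$. The relation $\bar f_0\bar y_1\cdots\bar y_m\bar f_m=1$ gives a cycle of length $\ell$ in $\Gamma$. It consists of $X$-edges and of peripheral edges $e_1,\dots,e_m$ labelled by $\bar y_1,\dots,\bar y_m$.

If no two of the $e_j$ are connected, then $\bar y_1\in F$ by (R2). Otherwise choose connected edges $e_i,e_j$ with $i<j$ and $j-i$ minimal. Our assumption gives $j>i+1$. Take the subpath from the end of $e_i$ to the start of $e_j$. If it is not closed, close it with one $P_{\lambda_i}$-edge. The resulting cycle has length at most $\ell$. By minimality, $e_{i+1}$ is connected to none of $e_{i+2},\dots,e_{j-1}$. It is not connected to the closing edge either, since it would then be connected to $e_i$. So $\bar y_{i+1}\in F$ by (R2), which proves the claim.

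Choose a lift $\tilde q\in G$ of each $q\in F$. For $q\in F\cap P_{\lambda_j}$, the set $S_{j,q}=\tilde q^{-1}Y_j\cap Z$ is flat by tameness. The elements of $Y_j$ mapping to $q$ form the set $\tilde qS_{j,q}$. Let $W_{j,q}$ be obtained from $W$ by replacing $Y_j$ with $\tilde q$. By the claim and centrality of $Z$,
$$W\cap Z=\bigcup_{j=1}^m\ \bigcup_{q\in F\cap P_{\lambda_j}}S_{j,q}\,(W_{j,q}\cap Z).$$
This is flat by induction. ∎

**Lemma 3.3.** *Let $H$ be admissible and $L\ge1$. There is a finite union of peripheral words that is contained in $H$ and contains every $h\in H$ with $d(1,\bar h)\le L$.*

*Proof.* Let $\sigma$ be a quasiconvexity constant for $\bar H$. Let $B\subseteq G$ be a finite set mapping onto the $d_X$-ball of radius $\sigma+1$ about $1$. Consider the finitely many non-empty sets of the form
$$H\cap b\tilde P_\lambda b'\qquad(b,b'\in B).\tag{3.1}$$
If $c$ is an element of such a set, then the set equals $b\,(b^{-1}Hb\cap\tilde P_\lambda)\,b^{-1}c$. The group in parentheses is an extension of $\bar b^{-1}\bar H\bar b\cap P_\lambda$ by $H\cap Z$, so it is finitely generated by (R3). Hence each set (3.1) is a peripheral word.

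Let $h\in H$ satisfy $d(1,\bar h)\le L$. Let $1=v_0,\dots,v_l=\bar h$ be the vertices of a geodesic. If $\bar h=1$, take instead $l=1$ and $v_0=v_1=1$. Choose $h_i\in H$ with $d_X(\bar h_i,v_i)\le\sigma$, $h_0=1$ and $h_l=h$. Each $v_{i-1}^{-1}v_i$ lies in $X$ or in some $P_\lambda$, so each $h_{i-1}^{-1}h_i$ lies in a set (3.1). The union of all products of at most $L$ sets (3.1) therefore has the required properties. ∎

*Proof of Theorem 3.1.* We induct on $n$. For $n\le1$ the intersection is empty or a coset, so let $n\ge2$. Conjugating a set does not change its intersection with $Z$. We may therefore assume $g_0=1$, and the set
$$D=H_1g_1\cdots H_ng_n\cap Z$$
is unchanged by cyclic permutation of the indices. We read indices modulo $n$.

**Step 1: the stabiliser of $D$.** Let $A=\{a\in Z:aD=D\}$, a subgroup of $Z$. Put $K_i=g_iH_{i+1}g_i^{-1}$. If $a\in H_iK_i\cap Z$, then $ag_i\in H_ig_iH_{i+1}$, and so
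$$aH_ig_iH_{i+1}=H_i(ag_i)H_{i+1}=H_ig_iH_{i+1}.$$
Hence
$$H_iK_i\cap Z\subseteq A\quad\text{for all }i.\tag{3.2}$$
It suffices to find a flat subset $D^*\subseteq D$ meeting every $A$-coset in $D$, since then $D=AD^*$ is flat.

**Step 2: constants.** Enlarge $X$ so that $d_X(1,\bar g_i)\le1$ for all $i$. Let $\sigma$ be a common quasiconvexity constant for the $\bar H_i$, and put $\mu=2n\nu$. We take all constants to be integers.

There is $R$ such that, for each $i$, any element within $d_X$-distance $\sigma+\mu+1$ of both $\bar H_i$ and $\bar K_i$ is within $d_X$-distance $R$ of $\bar H_i\cap\bar K_i$. Indeed, such elements lie in finitely many sets $\bar H_ix\cap\bar K_iy$, and each of these is empty or a right coset of $\bar H_i\cap\bar K_i$. Put
$$L_0=2R+2\mu+2,\qquad L=2L_0+1.$$

**Step 3: definition of $D^*$.** Let $W_i\subseteq H_i$ be given by Lemma 3.3 for this $L$. By Lemma 3.2,
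$$D_0=W_1g_1\cdots W_ng_n\cap Z$$
is a flat subset of $D$.

Let $F\subseteq G$ be a finite set mapping onto the $d_X$-ball of radius $2\sigma+\mu$ about $1$. For $f\in F$ and $1\le i<j\le n$ with $2\le j-i\le n-2$, put
$$D'_{ijf}=H_ig_i\cdots g_{j-1}H_jf^{-1}\cap Z,$$
$$D''_{ijf}=H_1g_1\cdots H_i\,f\,H_jg_j\cdots H_ng_n\cap Z.$$
These involve $j-i+1$ and $n-(j-i)+1$ subgroups respectively. Both numbers are less than $n$, so both sets are flat by induction.

If $a\in D'_{ijf}$, then $aH_ifH_j=H_i(af)H_j\subseteq H_ig_i\cdots g_{j-1}H_j$. It follows that $D'_{ijf}D''_{ijf}\subseteq D$. So
$$D^*=D_0\cup\bigcup_{i,j,f}D'_{ijf}D''_{ijf}$$
is a flat subset of $D$.

**Step 4: minimal polygons.** Fix an $A$-coset in $D$. Among all tuples $(h_i)\in\prod_i H_i$ for which
$$z=h_1g_1\cdots h_ng_n$$
lies in this coset, choose one minimising $\sum_i d(1,\bar h_i)$. We will show that $z\in D^*$.

Put $x_i=\bar h_1\bar g_1\cdots\bar h_{i-1}\bar g_{i-1}$ and $y_i=x_i\bar h_i$. Then $x_{i+1}=y_i\bar g_i$ for all $i$ modulo $n$. Let $\gamma_i$ be a geodesic of $\Gamma$ from $x_i$ to $y_i$. Its vertices are within $d_X$-distance $\sigma$ of $x_i\bar H_i=y_i\bar H_i$.

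*Claim. If vertices $u\in\gamma_i$ and $v\in\gamma_{i+1}$ satisfy $d_X(u,v)\le\mu$, then $d(u,y_i)\le L_0$ and $d(v,x_{i+1})\le L_0$.*

We have $x_{i+1}\bar H_{i+1}=y_i\bar K_i\bar g_i$. So $y_i^{-1}u$ is within $d_X$-distance $\sigma+\mu+1$ of both $\bar H_i$ and $\bar K_i$. Hence there is $s\in\bar H_i\cap\bar K_i$ with $d_X(u,y_is)\le R$. Choose lifts $s_1\in H_i$ and $s_2\in K_i$ of $s$. Replace $h_i$ and $h_{i+1}$ by
$$h_i'=h_is_1\in H_i,\qquad h_{i+1}'=g_i^{-1}s_2^{-1}g_ih_{i+1}\in H_{i+1}.$$
This multiplies $z$ by the central element $s_1s_2^{-1}$. (For $i=n$, first permute the factors cyclically.) That element lies in $A$ by (3.2). The new lengths satisfy
$$d(1,\bar h_i')=d(x_i,y_is)\le d(1,\bar h_i)-d(u,y_i)+R,$$
$$d(1,\bar h_{i+1}')=d(y_is\bar g_i,y_{i+1})\le 1+R+\mu+d(1,\bar h_{i+1}).$$
Minimality gives $d(u,y_i)\le2R+\mu+1$. Then $d(v,x_{i+1})\le\mu+d(u,y_i)+1\le L_0$. This proves the claim.

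**Step 5: conclusion.** If every $\gamma_i$ has length at most $L$, then $z\in D_0$.

Otherwise some $\gamma_i$ has a vertex $u$ at distance more than $L_0$ from both of its endpoints. The paths $\gamma_1,\dots,\gamma_n$, joined by sides of length at most one, form a geodesic $2n$-gon. By (R1), $u$ is within $d_X$-distance $\mu$ of a vertex $v$ on another side. Since $\mu\le L_0$, the vertex $v$ is not an endpoint of $\gamma_i$. So $v$ lies on some $\gamma_j$ with $j\ne i$. By the claim, $j\not\equiv i\pm1 \pmod n$.

Exchanging the roles of $(i,u)$ and $(j,v)$ if necessary, we have $i<j$ and $2\le j-i\le n-2$. Write $h_i=aa'$ in $H_i$ and $h_j=bb'$ in $H_j$, with
$$d_X(u,x_i\bar a)\le\sigma,\qquad d_X(v,x_j\bar b)\le\sigma.$$
The element $w=a'g_ih_{i+1}\cdots g_{j-1}b$ has image $(x_i\bar a)^{-1}x_j\bar b$, of $X$-length at most $2\sigma+\mu$. Thus $w=z'f$ for some $f\in F$ and $z'\in Z$. Now $z'=wf^{-1}\in D'_{ijf}$, and
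$$z(z')^{-1}=h_1g_1\cdots h_{i-1}g_{i-1}\,afb'\,g_j\cdots h_ng_n\in D''_{ijf}.$$
Hence $z\in D^*$. ∎

## 4. Separability

Write $Z_m=\{z^m:z\in Z\}$.

**Theorem 4.1.** *Suppose that $Q$ is QCERF, that every $P_\lambda$ is product separable, that every $(\tilde P_\lambda,Z)$ is tame, and that $G/Z_m$ is residually finite for all $m\ge1$. Then every product $Y=H_1\cdots H_n$ of admissible subgroups is separable in $G$.*

*Proof.* Fix $m$. Since $Z/Z_m$ is finite, $G/Z_m$ has a finite index normal subgroup $U$ that maps injectively to $Q$. By Lemma 2.1(a), the image of $Y$ in $G/Z_m$ is a finite union of sets $gK_1\cdots K_n$. Here each $K_i\le U$ has finitely generated, relatively quasiconvex image in $Q$.

By (R5), the image of $K_1\cdots K_n$ is separable in $Q$. Hence $K_1\cdots K_n$ is separable in $U$, and so in $G/Z_m$. Taking preimages, we see that $YZ_m$ is separable in $G$.

Now let $g\in\bigcap_mYZ_m$. Then $g^{-1}Y\cap Z$ meets every $Z_m$, so its closure in $Z$ contains $1$. By Theorem 3.1 this set is flat, hence closed in $Z$. So $g\in Y$. Therefore $Y=\bigcap_mYZ_m$ is separable. ∎

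*Proof of Theorem B.* The pairs $(\tilde P_\lambda,Z)$ are tame by Lemma 2.1(c). The $P_\lambda$ are finitely generated by (R3) and virtually abelian, so they are product separable. Apply Theorem 4.1. ∎

## 5. An obstruction to $\mathrm{RZ}_4$

**Proposition 5.1.** *Let $E$ be a finitely generated subgroup of a group $G$, and let $\rho:E\to V$ be its maximal free abelian quotient. Suppose that*

- *some $t\in G$ normalises $E$ and acts on $V$ with infinite order, and*
- *some central element $c$ of $E$ has $\rho(c)\ne0$.*

*Then $G$ does not have $\mathrm{RZ}_4$.*

*Proof.* The rank of $V$ is at least $2$. Fix a prime $p>\operatorname{rank}V$, so that $p$ is odd. Replace $t$ by a power so that its action $B$ on $V$ satisfies $B\equiv I\pmod{2p}$. Then $\det B=1$ and $B\ne I$. Write
$$B=I+p^rT,\qquad r\ge1,\quad T\not\equiv0\pmod p.$$
From $1=\det B\equiv1+p^r\operatorname{tr}T\pmod{p^{r+1}}$ we get $\operatorname{tr}T\equiv0\pmod p$. Since $p>\operatorname{rank}V$, the matrix $T$ is not scalar modulo $p$.

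So there is $v\in V$ such that $v$ and $Tv$ are linearly independent modulo $p$. By the Chinese remainder theorem we may also assume $v\notin2V$. The vectors $v,Tv$ are part of a basis of $V/p^rV$. Hence there is a homomorphism $\varphi:V\to\mathbb Z$ with
$$\varphi(v)\equiv1\ (\mathrm{mod}\ 2),\qquad\varphi(v)\equiv0\ (\mathrm{mod}\ p^r),\qquad\varphi(Tv)\equiv1\ (\mathrm{mod}\ p).$$
These conditions depend only on $\varphi$ modulo $2p^r$, so we can also arrange that $\varphi(\rho(c))\ne0$.

Put $w_n=\varphi(B^nv)$ for $n\in\mathbb Z$. Every $w_n$ is odd, and hence non-zero.

On the other hand, for each $j\ge0$ some $w_n$ is divisible by $p^{r+j}$. For $j=0$, take $n=0$. Since $p$ is odd, the binomial theorem gives $B^{ap^j}\equiv I+ap^{r+j}T\pmod{p^{r+j+1}}$ for $a\ge0$. Therefore
$$w_{n+ap^j}\equiv w_n+ap^{r+j}\varphi(B^nTv)\equiv w_n+ap^{r+j}\pmod{p^{r+j+1}},$$
and a suitable choice of $a$ completes the induction on $j$.

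If $m'$ is coprime to $p$, then $m'$ divides $1+px$ for some $x\in\mathbb Z$. We conclude that
$$S=\{(1+px)w_n:x,n\in\mathbb Z\}$$
does not contain $0$, but contains a multiple of every positive integer.

Let $\psi=\varphi\circ\rho$ and $H=\ker\psi$. Since $c$ is central and $\psi(c)\ne0$, the subgroup $H\times\langle c\rangle$ has finite index in $E$. So $H$ is finitely generated. Choose $e\in E$ with $\rho(e)=v$, and consider the product set
$$Y=\langle t\rangle\,e\,\langle e^p\rangle\,\langle t\rangle\,H.$$

Suppose that $1=t^ne^{1+px}t^{n'}h$ with $h\in H$. Then $t^{n+n'}$ lies in $E$, so it acts trivially on $V$, and thus $n'=-n$. Applying $\psi$ gives $(1+px)w_n=0$, which is impossible. So $1\notin Y$.

Let $U\lhd G$ have finite index. Then $\psi(U\cap E)=m\mathbb Z$ for some $m\ge1$. Since $S$ meets $m\mathbb Z$, there are $y=t^ne^{1+px}t^{-n}$ and $u\in U\cap E$ with $\psi(y)=\psi(u)$. Then $u\in yH\subseteq Y$. So $Y$ meets every such $U$, and $1$ lies in the closure of $Y$. ∎

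**Corollary 5.2.** *In a group with $\mathrm{RZ}_4$, every polycyclic subgroup is virtually abelian.*

*Proof.* Suppose that $P$ is a polycyclic subgroup that is not virtually abelian. Take a subnormal series $1=P_0\lhd P_1\lhd\dots\lhd P$ with cyclic factors, and let $P_i$ be the first term that is not virtually abelian. Write $P_i=P_{i-1}\langle t\rangle$. Choose a characteristic free abelian subgroup $E$ of finite index in $P_{i-1}$.

If some $t^m$ with $m\ge1$ centralised $E$, then $E\langle t^m\rangle$ would be abelian and of finite index in $P_i$. So $t$ acts on $E$ with infinite order, and Proposition 5.1 gives a contradiction. ∎

In particular, a virtually polycyclic group is product separable if and only if it is virtually abelian.

## 6. Proofs of Theorems A and C

For an extension $G$ of $Q$ by a virtually polycyclic group $N$, consider the following condition.

$(*)$ The group $G/N'$ is residually finite for every finite index subgroup $N'\le N$ that is normal in $G$.

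This holds if $G$ is subgroup separable, because $N'$ is finitely generated. It also holds if $Q$ is residually finite and good in the sense of Serre, because extensions of such groups by finite groups are residually finite [GJZ, §6].

**Lemma 6.1.** *Suppose that $(*)$ holds and that all polycyclic subgroups of $G$ are virtually abelian. Then $G$ has a finite index subgroup $G_0$ such that $Z=G_0\cap N$ is free abelian and central in $G_0$, and every $G_0/Z_m$ is residually finite.*

*Proof.* The group $N$ is virtually abelian, so it has a characteristic free abelian subgroup $Z$ of finite index. For $g\in G$, the group $Z\langle g\rangle$ is polycyclic, hence virtually abelian. So $g^m$ centralises $Z_m$ for some $m\ge1$. As $Z$ is torsion-free, $g^m$ centralises $Z$.

Thus the image of $G$ in $\operatorname{Aut}(Z)$ is a torsion group. It is finite, because $\mathrm{GL}_r(\mathbb Z)$ is virtually torsion-free. By $(*)$ there is a finite index subgroup $G_1\le G$ with $G_1\cap N=Z$. Put $G_0=G_1\cap C_G(Z)$. The last assertion follows from $(*)$ applied to $Z_m$. ∎

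*Proof of Theorem A.* The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) follows from Corollary 5.2.

Assume (3), and take $G_0$ and $Z$ from Lemma 6.1. The group $Q_0=G_0/Z$ has finite index in $Q$, and it is subgroup separable by Lemma 2.1(b). By (R4) it is locally relatively quasiconvex, with virtually polycyclic peripheral subgroups. Their preimages in $G_0$ are virtually polycyclic, hence virtually abelian. By Theorem B, $G_0$ is product separable. So is $G$, by Lemma 2.1(b). ∎

*Proof of Theorem C.* Necessity is Corollary 5.2. For sufficiency we first recall the structure of $Q$.

In each case $Q$ is subgroup separable; see [MM, Theorem 2.2]. It is also good. For limit groups see [GJZ], and for Kleinian groups, which are virtually 3-manifold groups, see [AFW]. The groups in the third family are virtually compact special [MM, Corollary 2.3], hence good [MZ].

Moreover, a finite index subgroup of $Q$ is relatively hyperbolic and locally relatively quasiconvex. Its peripheral subgroups are finitely generated abelian, or virtually $F\times\mathbb Z$ with $F$ finitely generated free. The references are as follows.

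- For limit groups this is due to Dahmani [D].
- A finitely generated Kleinian group is virtually torsion-free, and torsion-free elementary Kleinian groups are abelian. In the torsion-free non-elementary case, infinite covolume is equivalent to negative Euler characteristic. By Scott's core theorem and Thurston's hyperbolisation theorem, the group is then isomorphic to a geometrically finite Kleinian group of infinite covolume. All finitely generated subgroups of the latter are geometrically finite [Mo, Proposition 7.1], hence relatively quasiconvex [H, Corollary 1.6].
- For the third family this follows from Bigdely–Wise [BW]; see the proof of [MM, Theorem 2.2(iii)]. The peripheral subgroups are balanced fundamental groups of finite graphs of infinite cyclic groups, and these are virtually $F\times\mathbb Z$.

Assume now that all polycyclic subgroups of $G$ are virtually abelian. Condition $(*)$ holds by goodness. Take $G_0$ and $Z$ from Lemma 6.1. By (R4), after passing to a further finite index subgroup containing $Z$, the quotient $Q_0=G_0/Z$ has the structure just described. Its peripheral subgroups $P$ are product separable, using [Y] in the non-abelian case. By Theorem 4.1, it remains to show that each $(\tilde P,Z)$ is tame.

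If $P$ is abelian, then $\tilde P$ is polycyclic, hence virtually abelian, and Lemma 2.1(c) applies.

Otherwise let $J\le\tilde P$ be the preimage of a finite index subgroup $F\times\mathbb Z$, and let $c\in J$ lift a generator of the factor $\mathbb Z$. For $x\in J$, the commutator $[x,c]$ lies in the torsion-free central group $Z$. If it were non-trivial, then $\langle x,c\rangle$ would be a Heisenberg group, which is excluded. So $Z'=Z\langle c\rangle$ is central in $J$, and $J/Z'\cong F$.

Since $F$ is hyperbolic and locally quasiconvex, Theorem 3.1 shows that $(J,Z')$ is tame. A flat subset of $Z'$ meets $Z$ in a flat set, so $(J,Z)$ is tame. By Lemma 2.1(c), so is $(\tilde P,Z)$. Hence $G_0$, and therefore $G$, is product separable.

Finally, suppose the extension is central. In all three families, polycyclic subgroups of $Q$ are virtually abelian. So every polycyclic subgroup of $G$ has a torsion-free subgroup of finite index that is nilpotent of class at most two. This subgroup is either abelian or contains a Heisenberg group. This proves the remaining assertions. ∎

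## 7. Extensions of lattices

We need a virtual fibre over which a given central extension splits.

**Lemma 7.1.** *Let $M$ be an orientable hyperbolic 3-manifold of finite volume, and let $\varepsilon\in H^2(M;\mathbb Z)$. Some finite cover of $M$ fibres over the circle with a connected fibre $\Sigma$ on which $\varepsilon$ pulls back to zero.*

*Proof.* Some finite cover of $M$ fibres, by Agol and Wise [A2, W]. If $M$ is not compact, then $H^2(\Sigma;\mathbb Z)=0$. If $\varepsilon$ is torsion, it vanishes on $\Sigma$, because $H^2(\Sigma;\mathbb Z)$ is torsion-free. So assume that $M$ is closed and $\varepsilon$ is not torsion. The latter property persists in finite covers.

By [A1, A2] we may assume that $\Lambda=\pi_1M$ is compact special and RFRS (residually finite rationally solvable). Every quasiconvex subgroup of $\Lambda$ is then a retract of a finite index subgroup [HW, §§6–7].

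By Liu–Markovic [LM], every rational second homology class has a positive multiple represented by a closed, connected, oriented quasi-Fuchsian surface. So $\Lambda$ has a quasiconvex surface subgroup $S$ with $\varepsilon([S])>0$. As $S$ has infinite index, Arzhantseva's theorem [Ar, Theorem 1] gives $g\ne1$ such that $\langle S,g\rangle=S*\langle g\rangle$ is quasiconvex. The subgroup $S*gSg^{-1}$ is a free factor of an index two subgroup of $S*\langle g\rangle$, so it too is quasiconvex. It is therefore a retract of some finite index subgroup $\Lambda'=\pi_1M'$.

In $H_2(M';\mathbb R)$ put $a=[S]$ and $b=-[gSg^{-1}]$, where the orientation is transported by conjugation. Then
$$\varepsilon(a)>0>\varepsilon(b).$$
Map $S*gSg^{-1}$ to $S$ by the identity on the first factor and by an orientation-reversing isomorphism on the second. Composing with the retraction gives $\theta:\Lambda'\to S$ with $\theta_*a=\theta_*b=[S]\in H_2(S;\mathbb R)$.

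Let $\kappa>0$ be the Gromov norm of the fundamental class in $H_2(S;\mathbb R)$. Homomorphisms do not increase the Gromov norm, so
$$2\kappa\le\|a+b\|\le\|a\|+\|b\|\le2\kappa.$$
The Thurston norm $x$ is half the Gromov norm [G, Corollary 6.18]. Hence
$$x(a+b)=x(a)+x(b)>0.\tag{7.1}$$

By Agol's criterion [A1, Theorem 5.1], there is a further finite cover in which the transfer of $a+b$ lies in the closed cone $\mathcal C$ over a fibred face of the Thurston norm ball. Transfer multiplies both $x$ [G, Corollary 6.13] and the pairing with $\varepsilon$ by the degree. So we may replace $a$ and $b$ by their transfers.

There is a linear functional $\ell\le x$ with $\mathcal C=\{\ell=x\}$. By (7.1),
$$\ell(a)+\ell(b)=x(a)+x(b),$$
so both $a$ and $b$ lie in $\mathcal C$. Thus $\varepsilon$ takes both signs on $\mathcal C$, and hence on its interior. This interior is an open convex cone, so it contains a primitive integral point of the rational hyperplane $\ker\varepsilon$. By Thurston [T], that point is the class of a connected fibre $\Sigma$. Then $\varepsilon([\Sigma])=0$, so $\varepsilon$ vanishes in $H^2(\Sigma;\mathbb Z)$. ∎

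*Proof of Theorem D(1).* If $N$ is finite, then $G$ is residually finite, because the lattice is residually finite and good. So $G$ is commensurable with the lattice, which is product separable [MM].

Let $N$ be infinite, and suppose that $G$ has $\mathrm{RZ}_4$. By Corollary 5.2, Lemma 6.1 applies, and it gives $G_0$ and $Z\ne1$. Pass to a finite index subgroup containing $Z$ whose image in the lattice is torsion-free. Then factor out a direct summand of $Z$ of corank one. By Lemma 2.1(b), we obtain a central extension
$$1\to\mathbb Z\to G_1\to\pi_1M\to1$$
in which $G_1$ has $\mathrm{RZ}_4$ and $M$ is an orientable hyperbolic 3-manifold of finite volume.

Apply Lemma 7.1 to the class of this extension. The monodromy of the resulting fibre $\Sigma$ is pseudo-Anosov. By Liu's theorem [Li, Theorem 1.2], it lifts to a connected finite cover $\Sigma'$ of $\Sigma$ in such a way that the lift has spectral radius greater than $1$ on $H_1(\Sigma';\mathbb C)$. So $K=\pi_1\Sigma'\le\pi_1M$ is normalised by an element $\tau$ that acts with infinite order on $H_1(K;\mathbb Q)$.

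The extension splits over $K$, so the preimage of $K$ in $G_1$ is $E\cong K\times\mathbb Z$. A lift $t$ of $\tau$ normalises $E$. It acts with infinite order on $H_1(E;\mathbb Q)$, since it does so on the quotient $H_1(K;\mathbb Q)$. The central factor $\mathbb Z$ has non-zero image in $H_1(E;\mathbb Q)$. By Proposition 5.1, $G_1$ does not have $\mathrm{RZ}_4$, a contradiction. ∎

*Proof of Theorem D(2).* On a closed orientable surface $\Sigma$ of genus two, choose a non-separating simple closed curve $\alpha$ and a separating one $\beta$ that together fill $\Sigma$. The product of Dehn twists $T_\alpha T_\beta^{-1}$ is pseudo-Anosov [FM, §14.1]. So its mapping torus $M$ is hyperbolic, by Thurston's theorem. Write $\pi_1M=K\rtimes\langle t\rangle$ with $K=\pi_1\Sigma$.

Since $\beta$ is separating, conjugation by $t$ acts on $H_1(K;\mathbb Z)$ as a transvection $B$ along $u=[\alpha]$. There is a class $v$ such that $u,v$ are part of a basis and
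$$Bu=u,\qquad Bv=v+u.$$
Choose $e\in K$ with $[e]=v$. Choose a homomorphism $\varphi:H_1(K;\mathbb Z)\to\mathbb Z$ with $\varphi(v)=11$ and $\varphi(u)=12$.

For $n\in\mathbb Z$ put $k_n=(et)^nt^{-n}\in K$. Since $k_{n+1}=e\,tk_nt^{-1}$, we have
$$[k_n]=nv+\tfrac{n(n-1)}2u,\qquad\text{so}\qquad\varphi([k_n])=6n^2+5n.$$

The subgroup $H=\{(k,\varphi([k])):k\in K\}$ of $\pi_1M\times\mathbb Z$ is isomorphic to $K$, so it is finitely generated. Let
$$Y=\langle(et,0)\rangle\,\langle(t,0)\rangle\,H.$$
An element $\big((et)^nt^{n'}k,\ \varphi([k])\big)$ of $Y$ has trivial first coordinate exactly when $n'=-n$ and $k=k_n^{-1}$. Hence
$$Y\cap(\{1\}\times\mathbb Z)=\{(1,-6n^2-5n):n\in\mathbb Z\}.$$

The polynomial $6n^2+5n+1=(2n+1)(3n+1)$ has no integer root. By the Chinese remainder theorem, it has a root modulo every positive integer. So $(1,1)$ lies in the closure of $Y$ but not in $Y$. ∎

**Remark.** The Heisenberg group shows that $\mathrm{RZ}_4$ cannot be replaced by $\mathrm{RZ}_2$ in Theorem A. We do not know whether it can be replaced by $\mathrm{RZ}_3$ in Theorem A or in Theorem D(1). Nor do we know whether, in Theorem A, subgroup separability of $G$ already follows from that of $Q$.

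## References

[A1] I. Agol, *Criteria for virtual fibering*, J. Topol. 1 (2008).

[A2] I. Agol, *The virtual Haken conjecture*, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

[Ar] G. Arzhantseva, *On quasiconvex subgroups of word hyperbolic groups*, Geom. Dedicata 87 (2001).

[AFW] M. Aschenbrenner, S. Friedl and H. Wilton, *3-manifold groups*, European Mathematical Society, 2015.

[BW] H. Bigdely and D. Wise, *Quasiconvexity and relatively hyperbolic groups that split*, Michigan Math. J. 62 (2013).

[C] T. Coulbois, *Free product, profinite topology and finitely generated subgroups*, Internat. J. Algebra Comput. 11 (2001).

[D] F. Dahmani, *Combination of convergence groups*, Geom. Topol. 7 (2003).

[FM] B. Farb and D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.

[G] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983).

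[GJZ] F. Grunewald, A. Jaikin-Zapirain and P. Zalesskii, *Cohomological goodness and the profinite completion of Bianchi groups*, Duke Math. J. 144 (2008).

[HW] F. Haglund and D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).

[H] G. C. Hruska, *Relative hyperbolicity and relative quasiconvexity for countable groups*, Algebr. Geom. Topol. 10 (2010).

[LW] J. Lennox and J. Wilson, *On products of subgroups in polycyclic groups*, Arch. Math. 33 (1979).

[Li] Y. Liu, *Virtual homological spectral radius of surface automorphisms*, J. Amer. Math. Soc. 33 (2020); arXiv:1710.05039.

[LM] Y. Liu and V. Markovic, *Homology of curves and surfaces in closed hyperbolic 3-manifolds*, Duke Math. J. 164 (2015).

[Lo] M. Lohrey, *Knapsack in hyperbolic groups*, J. Algebra 545 (2020).

[Mi] A. Minasyan, *Separable subsets of GFERF negatively curved groups*, J. Algebra 304 (2006).

[MM] A. Minasyan and L. Mineh, *Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups*, Algebr. Geom. Topol. 25 (2025); arXiv:2207.03362.

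[MZ] A. Minasyan and P. Zalesskii, *Virtually compact special hyperbolic groups are conjugacy separable*, Comment. Math. Helv. 91 (2016).

[M] L. Mineh, *Product separability in central extensions*, arXiv:2504.15762.

[Mo] J. Morgan, *On Thurston's uniformization theorem for three-dimensional manifolds*, in *The Smith conjecture*, Academic Press, 1984.

[O] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).

[RZ] L. Ribes and P. Zalesskii, *On the profinite topology on a free group*, Bull. London Math. Soc. 25 (1993).

[S] S. Shepherd, *Product separability for special cube complexes*, preprint, 2024.

[T] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986).

[W] D. Wise, *The structure of groups with a quasiconvex hierarchy*, Ann. of Math. Studies 209, Princeton University Press, 2021.

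[Y] S. You, *The product separability of the generalized free product of cyclic groups*, J. London Math. Soc. 56 (1997).
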